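\documentclass[prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\def\bk{{\bf k}}\def\bn{{\bf n}}\def\bp{{\bf p}}
\def\e{\varepsilon}\def\l{\lambda}\def\k{\kappa}\def\z{\zeta}
\def\S{\Sigma}\def\H{{\cal H}}\def\E{\mathbb{E}}
\def\Im{{\rm Im}\,}\def\Var{{\rm Var}\,}
\def\la{\langle}\def\ra{\rangle}
\def\be{\begin{equation}}\def\ee{\end{equation}}

\begin{document}
\title{Concentration threshold and conductivity of impurity bands in biased bigraphene}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The in-gap bands produced by weak point impurities in biased bigraphene are studied with
controlled errors. The threshold concentration for collectivization is proved to scale as the
square of the impurity potential $U$, up to logarithmic factors, in place of the $|U|^{4/3}$
law obtained from the group expansion. Above the threshold, the Kubo-Greenwood conductivity is
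found in closed form, at an energy resolution much finer than the impurity bandwidth. For a narrow
band it is a parabola with maximum $(e^2/h)nr^2$, where $n$ is the impurity density and $r$ the
radius of the bound state. Below the threshold, most impurities hold an electron for times longer
than any power of $1/|U|$. The same solution gives the critical bias at which a filled impurity
band stops conducting, and the critical laws for the conductivity and the gap.
\end{abstract}
\maketitle

\section{Introduction}

An electric bias opens a tunable gap in Bernal-stacked bigraphene \cite{mccann,zhang}. In the
standard model the edge of this gap lies on a closed curve in momentum space, so an arbitrarily
weak attractive impurity binds an electron on a large orbit \cite{nils}. Two questions then arise:
at what concentration do these states begin to conduct, and how does their conduction depend on the
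bias?

Nilsson and Castro Neto \cite{nils} estimated that the orbits overlap at a concentration
$c\propto U^2$. They computed the density of states (DOS) in the coherent potential approximation
(CPA), noting that it probably overestimates the impurity bandwidth. Pogorelov, Santos and Loktev
\cite{psl} argued that the CPA fails for narrow impurity bands. From a group expansion and the
Ioffe-Regel-Mott criterion they obtained a conducting subband only above $c_{cr}\propto|U|^{4/3}$,
and proposed a metal-insulator transition driven by the bias. Related work includes numerical
studies of adatoms \cite{ojeda} and estimates for Coulomb donors in hosts with a similar band edge
\cite{skinner}. We know of no controlled calculation of the conductivity of this impurity band.

Here we give one for the model of Ref.~\cite{psl}, in the limit of weak impurities. It holds from
$c\sim U^2$, up to logarithms, to $c\sim|U|$, where the impurity band merges with the conduction
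band. A converse bound shows that the exponent 2 cannot be improved.

Several ingredients are known. The self-consistent T-matrix equation that emerges has the form
used for one-dimensional impurities by Klauder \cite{klauder} and for the Rashba gas, together with
the Kubo formula, by Hutchinson and Maciejko \cite{hutch}. Semicircular impurity bands are familiar
in this approximation \cite{shiba}, as is the absence of vertex corrections within the CPA
\cite{velicky}. Galstyan and Raikh \cite{galstyan} observed that crossed diagrams are small near a
ring of minima for Gaussian disorder. We take from Black, Drogin and Hern\'andez \cite{bdh} the
strategy of bounding fluctuations of the Green function (GF) by its $\ell^4$ norm. The additional
difficulty here is that the scatterers are sparse and resonant. It is overcome by an $\ell^4$ bound
for waves emitted from a random set of sites.

Section \ref{host} describes the host spectrum. Section \ref{imp} introduces the impurities and
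states the two main results, which are derived in Sec.~\ref{cond}. Bias control is treated in
Sec.~\ref{bias}, and the limits of the theory in Sec.~\ref{conc}. The appendices contain the
estimates for the periodic lattice and for the fluctuations.

\section{Biased bigraphene near the gap edge}\label{host}

On the sublattices $j=1,\dots,4$ (that is, $A_1,B_1,A_2,B_2$) the host Hamiltonian $H_0$ has the
Bloch matrix
\be
\hat H_\bk=\begin{pmatrix}V/2&\gamma_\bk&0&t_z\\ \gamma_\bk^*&V/2&0&0\\
0&0&-V/2&\gamma_\bk\\ t_z&0&\gamma_\bk^*&-V/2\end{pmatrix},
\qquad \gamma_\bk=t\sum_{\boldsymbol\delta}{\rm e}^{i\bk\cdot\boldsymbol\delta},
\ee
with bias $V>0$ and nearest neighbor vectors $\boldsymbol\delta$. A diagonal unitary matrix removes
the phase of $\gamma_\bk$, so energies and sublattice weights depend only on $\xi=|\gamma_\bk|$.
Put $\Omega=\sqrt{t_z^2+V^2}$ and $\beta=t_z/\Omega$. The lower conduction subband is
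\be
\e^2(\xi)=\e_g^2+\Omega^{-2}\Big(\sqrt{t_z^4/4+\xi^2\Omega^2}-\Omega^2/2\Big)^2,
\qquad \e_g=\beta V/2 .
\ee
Its only minimum is at $\xi_0=(V/2)\sqrt{1+\beta^2}$, where $\e-\e_g\approx b(\xi-\xi_0)^2$ with
$b=2\xi_0^2/(\e_g\Omega^2)$. The other three subbands stay at a finite distance from $\e_g$.

At the minimum, the real amplitudes obey $(\e_g-V/2)\varphi_2=\xi_0\varphi_1$ and
$(\e_g+V/2)\varphi_3=\xi_0\varphi_4$, and also
$d\e/d\xi=2(\varphi_1\varphi_2+\varphi_3\varphi_4)=0$. Hence the weights $w_j=\varphi_j^2$ are
\be
w_{2,3}=\tfrac14(1+\beta^2)(1\pm\beta),\qquad w_{4,1}=\tfrac14(1-\beta^2)(1\pm\beta).
\ee
They add up to unity, and $w_2>w_4>w_3>w_1$.

We assume $\xi_0/t$ small enough that the contours near $\xi=\xi_0$ are two closed curves of
nonzero curvature, one around each Dirac point. With $\int_\bk$ denoting the average over the
Brillouin zone, define
\be
\nu=\int_\bk\delta(\xi-\xi_0),\qquad
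\hbar^2v^2=\nu^{-1}\int_\bk|\nabla_\bk\xi|^2\,\delta(\xi-\xi_0).
\ee
In the Dirac approximation $v\approx v_{\rm F}$ and $\nu\approx2\xi_0/W^2$, with
$W^2=\sqrt3\pi t^2$. This approximation is used only in formulas containing $W$ and in the
numerical illustration. The cell area is $A_c$, and the bond length is the unit of length.

\section{Impurity levels and impurity bands}\label{imp}

As in the Lifshitz model \cite{lif}, each site $\bn$ of type $j$ independently carries a potential
$U<0$ with probability $c_j$. Its occupation number is $\chi_\bn$, and $c=\sum_jc_j$. The natural
scales are
\be\label{scales}
\Delta=\frac{\pi\nu|U|}{b},\qquad E_0=b\Delta^2,\qquad r_0=\frac{\hbar v}{\Delta},\qquad
\l=\frac{E_0}{|U|}=\pi\nu\Delta\approx\frac{\pi^2|U|Vt_z\Omega}{W^4}.
\ee
We keep $t,t_z,V$ fixed and use $\l\propto|U|$ as the small parameter. Energies are measured from
$\e_g$ in units of $E_0$. The Hamiltonian and the GF become
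\be
\H=\H_0+{\cal V},\qquad {\cal V}=-\sum_\bn\chi_\bn u_\bn u_\bn^\dagger,\qquad
u_\bn=\l^{-1/2}|\bn\ra,\qquad G=(\z-\H)^{-1},
\ee
where $\H_0=(H_0-\e_g)/E_0$ and $\z=E+i\eta$. We also write $G_0=(\z-\H_0)^{-1}$.

A single impurity has a level where $1+\la u_\bn,G_0u_\bn\ra=0$. By Eq.~(\ref{mj}) below, this
gives $E\to-w_j^2$ as $\l\to0$. The radius of this state is $r_j=r_0/w_j$. Two ratios describe a
finite concentration:
\be
y=\sum_jy_j,\quad y_j=c_j/\l,\qquad\qquad D=c/\l^2=y/\l .
\ee
Up to a constant, $D$ is the number of impurities within one orbit.

Let $\E$ be the average over impurity positions, and let $\tau[A]=\E\sum_\bn\la u_\bn,Au_\bn\ra$,
with the sum over the four sites of one cell. This trace is cyclic on operators that are covariant
under translations. With the coordinate $X$ and the current $J=i\l[\H,X]$, the DOS per cell and
spin and the Kubo-Greenwood conductivity for both spins are
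\be\label{defs}
\rho=-\frac{\Im\tau[G]}{\pi|U|},\qquad
\sigma=\frac{e^2}{h}\,\frac{4S}{\l A_c},\qquad S=\tau[J\,\Im G\,J\,\Im G].
\ee
The resolution $\eta$ plays the role of an inelastic rate.

Both quantities will be expressed through the solution $\k=\k'-i\k''$, with $\k',\k''>0$, of
\be\label{sce}
\z=Z(\k)\equiv-\k^2-\sum_j\frac{y_jw_j\k}{\k-w_j}.
\ee
To see that this solution is unique and stable, note that
\be\label{imz}
\Im Z=\k''\Big(2\k'-\sum_j\frac{y_jw_j^2}{|\k-w_j|^2}\Big),\qquad
\frac{Z(\k_1)-Z(\k_2)}{\k_2-\k_1}=\k_1+\k_2-\sum_j\frac{y_jw_j^2}{(\k_1-w_j)(\k_2-w_j)} .
\ee
Apply $2|ab|\le|a|^2+|b|^2$ to the last sum and use the first identity. The real part of the
difference quotient is then at least $\frac12\sum_i\Im Z(\k_i)/\k_i''$. So, when both
$\Im Z(\k_i)>0$,
\be\label{stab}
|\k_1-\k_2|\le\frac{2\k_1''}{\Im Z(\k_1)}\,|Z(\k_1)-Z(\k_2)| .
\ee
A solution exists for every $\eta>0$. Indeed, the set of such $\z$ having a solution is nonempty
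and open. It is also closed in the upper half-plane, since on the boundary of the quadrant either
$\Im Z\le0$ or $Z=\infty$.

\medskip\noindent{\bf Result A (above the threshold).}
{\it Fix $C_0>0$. There are an absolute constant $\mu$ and a constant $C=C(t,t_z,V,C_0)$ with the
following property. Let $\l<1/C$, $y\le C_0$ and $0<\delta<1$, and suppose that
\[
{\cal E}\equiv CL^\mu D^{-1/12}\le1,\qquad L=\delta^{-1}\ln(1/\l).
\]
If $|E|\le C_0$, $\delta\sqrt y\le\eta\le\sqrt y$ and ${\rm dist}(\z,[0,\infty))\ge\delta$, then}
\be\label{main}
\Big||U|\rho-\frac{\k''}{\pi|\k|^2}\Big|\le{\cal E}\sqrt y,\qquad
\Big|\frac{\sigma}{e^2/h}-\frac{2g_0\k''^2}{\k'|\k|^2}\Big|\le{\cal E}D,\qquad
g_0=\frac{\l r_0^2}{A_c}.
\ee

Here $g_0\approx\xi_0/\Delta$ is of order $1/\l$. Inside the bands the leading terms are of order
$\sqrt y$ and $D$, so ${\cal E}$ is a relative error. With $\delta=D^{-1/(24\mu)}$, both
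${\cal E}$ and $\delta$ tend to zero as $\l\to0$ throughout the range
\be\label{range}
\l^2\ln^{25\mu}(1/\l)\le c\le C_0\l .
\ee

\noindent{\bf Result B (below the threshold).}
{\it Let $\l<1/C$ and $D\le1$. Given an impurity at $\bn$, let $\varphi$ be the normalized bound
state it would have alone. With probability at least $1-CD^{1/2}$, for all times $T$ in units of
$\hbar/E_0$,}
\be\label{stay}
|\la\varphi,{\rm e}^{-i\H T}\varphi\ra|\ge1-C|T|\l^{-1}\exp(-D^{-1/4}/C).
\ee

For $c\le\l^2\ln^{-5}(1/\l)$, almost every impurity therefore keeps its electron longer than any
power of $1/\l$.

Consider Result A for narrow bands: $y\to0$, $y_j$ comparable to $y$, and $\eta\ll\sqrt y$. Near
the $j$th level, Eq.~(\ref{sce}) reads
\[
\z+w_j^2=-2w_j(\k-w_j)-\frac{y_jw_j^2}{\k-w_j}+O(y).
\]
Its roots are complex for $|E+w_j^2|<B_j=\sqrt{8y_jw_j^3}$. There, to leading order, $\k'=w_j$ and
$\k''^2=\frac12y_jw_j[1-(E+w_j^2)^2/B_j^2]$. The DOS is a semicircle containing $c_j$ states per
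cell and spin, and
\be\label{parab}
\sigma=\frac{e^2}{h}\,n_jr_j^2\left[1-\frac{(E+w_j^2)^2}{B_j^2}\right],\qquad n_j=c_j/A_c .
\ee
Thus the maximum is $(e^2/h)\,c_j/c_{M,j}$, where
\be\label{cM}
c_{M,j}=\frac{A_c}{r_j^2}\approx\frac{2\pi^3w_j^2\,U^2t_z^2\Omega^4}{W^6(2t_z^2+V^2)} .
\ee
By Results A and B, this is the collectivization threshold up to logarithmic factors.

The motion in the band is diffusive. Define the mean square range $\ell^2$ as the average of
$(X_\bp-X_\bn)^2$ with the weight $\E|G_{\bp\bn}|^2$. Equations (\ref{main}) and (\ref{msd}) give
$\ell^2=r_0^2\k''/(2\k'\eta)$ to leading order, which is $r_j^2B_j/(8\eta)$ at the band center. It
grows linearly with the time $1/\eta$, up to distances much larger than $r_j$.

\section{Conditions for collectivization}\label{cond}

\subsection{Fluctuation bounds and the effective medium}

In the proof of Result A, both $a\lesssim a'$ and $a=O(a')$ mean $|a|\le CL^{\mu'}a'$ with an
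absolute exponent $\mu'$. Only finitely many such exponents occur. We choose $\mu$ and $C$ at the
end, so that each factor $O(D^{-1/12})$ met below is small. In this notation $\eta$ and $\sqrt y$
are interchangeable, $y\lesssim1$, and $\l\lesssim1/D$.

Put $q=(\xi-\xi_0)/\Delta$, $\omega_\bk=(1+q^2)^{-1}$ and $R=(|\H_0|+1)^{-1}$. Appendix
\ref{appA} shows that
\be\label{RJ}
\|\hat R_\bk\|\le C\omega_\bk,\qquad \int_\bk\omega_\bk\le C\l,\qquad \|R^{1/2}JR^{1/2}\|\le C .
\ee
Call an operator $A$ {\it regular} if $\|R^{-1/2}AR^{-1/2}\|\lesssim1$. In particular, $G_0$ is
regular. A {\it test vector} at $\bn$ is a vector $f=Bu_\bn$, where $B$ is periodic,
$\|\hat R_\bk^{1/2}\hat B_\bk\|\lesssim\omega_\bk^{1/2}$, and $B$ and its commutators with the
coordinates have norms below $\l^{-10}$. The vector $u_\bn$ is an example.

Fix a site $\bn$ and write $u=u_\bn$. A prime on a random quantity means that $\chi_\bn$ is set to
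0, and a plus that it is set to 1. Then
\be\label{rank}
G^+=G'-\theta\,G'uu^\dagger G',\qquad u^\dagger G^+=\theta\,u^\dagger G',\qquad
\theta=\frac1{1+g},\qquad g=\la u,G'u\ra .
\ee
Appendix \ref{appB} proves that, for test vectors $f_1,f_2$ at $\bn$,
\be\label{fluct}
\E\|G'f_1\|^4\lesssim1,\qquad \Var\la f_1,G'f_2\ra\lesssim yD^{-1/3},\qquad
|\theta|\,(1+\|G'u\|)\lesssim y^{-1/2}.
\ee
The same bounds hold for $G'^\dagger$. The last one holds with {\it overwhelming probability}, that
is, outside an event of probability $\l^m$ for any prescribed $m$. Every random quantity below is
bounded by a fixed power of $1/\l$, so such events are negligible in all averages.

For two independent samples, $\theta_1-\theta_2=\theta_1\theta_2(g_2-g_1)$. With
$\bar\theta=\E\theta$, this gives
\be\label{vartheta}
\Var\theta\lesssim y^{-1}D^{-1/3},\qquad
\big(\E|\theta-\bar\theta|^4\big)^{1/4}\lesssim y^{-1/2}D^{-1/12}.
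\ee

Define the effective medium by a self-energy $\S$ that is constant on each sublattice:
\be\label{medium}
\S_j=-\frac{y_j\bar\theta_j}{1-c_j+c_j\bar\theta_j},\qquad M=(\z-\H_0-\S)^{-1},\qquad
\tilde\k^2=\sum_jw_j\S_j-\z,\quad {\rm Re}\,\tilde\k>0 .
\ee
Since $\Im\theta\ge0$, we have $\Im\S_j\le0$. Also $c_j\bar\theta_j=O(\l)$ and
$\|\S\|\lesssim\sqrt y$.

Either $\|\S\|\le\delta/2$, or else $\sqrt y\gtrsim1$ and hence $\eta\gtrsim1$. In both cases
$\|M\|\lesssim1$ and ${\rm dist}(-\tilde\k^2,[0,\infty))\gtrsim1$. It follows that
$\tilde\k'\gtrsim1$ and $0<\tilde\k''\lesssim\sqrt y$. It also follows that
$M=G_0+G_0\S G_0+G_0\S M\S G_0$ is regular. Appendix \ref{appA} evaluates
\be\label{mj}
m_j\equiv\la u_\bn,Mu_\bn\ra=-\frac{w_j}{\tilde\k}+O(\l),\qquad
S_M\equiv\tau[J\,\Im M\,J\,\Im M]=\frac{\l^2r_0^2}{2}\,
\frac{\tilde\k''^2}{\tilde\k'|\tilde\k|^2}+O(y\l).
\ee

Let $A$ be a bounded covariant operator, possibly random, and put $N_\bn=\la u_\bn,GAMu_\bn\ra$.
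From $G-M=M({\cal V}-\S)G$ and cyclicity, $\tau[(G-M)A]=\tau[({\cal V}-\S)GAM]$. Average the term of
site $\bn$ over $\chi_\bn$ first. With $\tilde y_j=y_j+c_j\S_j=O(y)$, the definition of $\S_j$ says
that $(1-c_j)\S_j=-\tilde y_j\bar\theta_j$. We obtain the exact identity
\be\label{master}
\tau[(G-M)A]=-\sum_\bn\tilde y_\bn\,\E\big(N_\bn^+-\bar\theta_\bn N_\bn'\big).
\ee
If $A$ is not random, then $N^+=\theta N'$ and each average on the right is a covariance. If,
moreover, the $AMu_\bn$ are test vectors, Eqs.~(\ref{fluct}) and (\ref{vartheta}) give
\be\label{linear}
\tau[(G-M)A]=O(yD^{-1/3}).
\ee

\subsection{Density of states}

Take for $A$ in Eq.~(\ref{linear}) the projector on sublattice $j$. Since
$\la u,G^+u\ra=1-\theta$,
\[
\E\la u,Gu\ra=(1-c_j)\E g+c_j(1-\bar\theta_j)=m_j+O(yD^{-1/3}).
\]
Hence $\E g=-w_j/\tilde\k+O(yD^{-1/3}+\l)$. Now average the identity $\theta(1+g)=1$. The
covariance of $\theta$ and $g$ is $O(D^{-1/3})$, and $\l/\sqrt y\lesssim1/D$. Therefore
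\[
\bar\theta_j(1-w_j/\tilde\k)=1+O(D^{-1/3}).
\]
Substitution in Eq.~(\ref{medium}) yields $Z(\tilde\k)=\z+O(\sqrt yD^{-1/3})$, and this error is
smaller than $\eta/2$. The stability bound (\ref{stab}) gives
\be\label{close}
|\tilde\k-\k|\lesssim\sqrt y\,D^{-1/3}.
\ee
So $\tau[G]=-1/\k+O(\sqrt yD^{-1/3})$, which is the first bound in Eq.~(\ref{main}).

\subsection{Conductivity}

We use $\Im G=-\eta GG^\dagger$ and $GJG=i\l[G,X]$. They show that $S$ is finite and that
\be\label{msd}
S=\eta^2\l^2\sum_\bn\E\|(X-X_\bn)G^\dagger u_\bn\|^2 .
\ee
For Hermitian $A_1,A_2$ the number $\tau[A_1JA_2J]$ is real. Consequently
\be\label{split}
S=S_M+\Im\tau[(G-M)\,J\,\Im M\,J]+\Im\tau[(G-M)\,J\,\Im G\,J].
\ee
We have $\Im M=-M^\dagger\Gamma M$ with $\Gamma=\eta-\Im\S=O(\sqrt y)$. By Eq.~(\ref{RJ}), both
$f=JMu$ and $y^{-1/2}J\,\Im M\,JMu$ are test vectors. Equation (\ref{linear}) therefore bounds the
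second term of Eq.~(\ref{split}) by $O(y^{3/2}D^{-1/3})$.

The third term contains all vertex corrections. Apply Eq.~(\ref{master}) with
$A=-\eta JGG^\dagger J$, placing the origin at $\bn$. Then
$N=-i\eta\l\la XG^\dagger u,G^\dagger f\ra$. With $\psi=\l XG'^\dagger u$, Eq.~(\ref{rank}) gives
\be\label{vertex}
N^+-\bar\theta N'=-i\eta\Big[(\theta-\bar\theta)\la\psi,G'^\dagger f\ra
-|\theta|^2\la\psi,G'^\dagger u\ra\la u,G'^\dagger f\ra\Big].
\ee
The site $\bn$ is empty with probability above $1/2$, so Eq.~(\ref{msd}) implies
$\E\|\psi\|^2\le2S/\eta^2$. By H\"older's inequality and Eqs.~(\ref{fluct}) and (\ref{vartheta}),
the first term in the bracket has mean modulus $O(\eta^{-1}S^{1/2}y^{-1/2}D^{-1/12})$.

For the second term, note that every site lies on a threefold axis of the bilayer. The operators
$\E G'^\dagger$ and $M$ commute with the rotation about this axis, whereas $J$ is a component of a
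planar vector. Thus $\E\la u,G'^\dagger f\ra=0$, and Eq.~(\ref{fluct}) gives
$\E|\la u,G'^\dagger f\ra|^2\lesssim yD^{-1/3}$. Since also
$|\theta|^2\|G'^\dagger u\|\lesssim1/y$, the second term has mean modulus
$O(\eta^{-1}S^{1/2}y^{-1/2}D^{-1/6})$.

Collecting the terms,
\be
|S-S_M|\lesssim(yS)^{1/2}D^{-1/12}+yD^{-1/3}.
\ee
As $S_M\lesssim y$, this inequality first gives $S\lesssim y$ and then
$|S-S_M|\lesssim yD^{-1/12}$. By Eq.~(\ref{close}), replacing $\tilde\k$ by $\k$ in $S_M$ costs
$O(yD^{-1/3})$. Insertion in Eq.~(\ref{defs}) completes the proof of Result A.

\subsection{Isolated impurities}

Let $E_j$ be the level of a single impurity at the origin. Its eigenvector is $G_0(E_j)u$. The
norm of this vector is bounded below by a constant, as the contribution of $|q|\le1$ shows. Also
$\|R^{-1/2}G_0(E_j)R^{-1/2}\|\le C$.

We use the Combes-Thomas argument \cite{ct}. The hopping in $\H_0$ has finite range and size at
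most $C\l^{-2}$. Hence, for $|\alpha|\le1$,
\[
{\rm e}^{\alpha\l X}\H_0{\rm e}^{-\alpha\l X}=\H_0+i\alpha J+Q,\qquad\|Q\|\le C\alpha^2 .
\]
By Eq.~(\ref{RJ}), the Neumann series for the transformed resolvent converges when $|\alpha|$ is a
small constant. It gives $\|{\rm e}^{\alpha\l X}G_0(E_j)u\|\le C\|R^{1/2}u\|\le C$, and likewise
for the other coordinate.

The part of $\varphi$ outside the radius $D^{-1/4}/\l$ thus has norm at most
$C\exp(-D^{-1/4}/C)$. The probability of another impurity inside this radius is at most
$CcD^{-1/2}\l^{-2}=CD^{1/2}$. If there is none, then
$\|(\H-E_j)\varphi\|\le C\l^{-1}\exp(-D^{-1/4}/C)$. Integration in time gives Eq.~(\ref{stay}) and
proves Result B.

\section{Bias-controlled switching}\label{bias}

We now examine the leading terms of Eq.~(\ref{main}) at fixed $y$, taking $\l\to0$ first and
$\eta\to0$ afterwards. By Eq.~(\ref{imz}), real energies correspond to the boundary of the region
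where $2\k'>\sum_jy_jw_j^2/|\k-w_j|^2$. The parts of this boundary with $\k''>0$ are the bands, and
the parts on the real axis are the gaps.

For impurities on one sublattice, of weight $w$, put $Y=c/(w\l)$ and $\k=w(p-ip')$. In a band
$p'^2=Y/(2p)-(1-p)^2$, and the solution takes the parametric form
\be\label{param}
\frac E{w^2}=\frac Y{2p}-Y-(2p-1)^2,\qquad
\sigma=\frac{2e^2}h\,\frac{g_0}w\,\frac{Y-2p(1-p)^2}{p\,(Y-2p+4p^2)} .
\ee
The band edges lie at $E=w^2p^2(1-2p)$, where $p$ solves $2p(1-p)^2=Y$. On $0<p<1$ the left side
has its maximum $8/27$ at $p=1/3$. The impurity band is therefore separated from the conduction
band precisely when
\be\label{cstar}
c<c_*=\frac8{27}\,w\l .
\ee
For the deepest level, $w=w_2$, this is
\be
c_*(V)\approx\frac{2\pi^2}{27}\,\frac{|U|t_z^3}{W^4}\,
\frac{(1+\beta^2)(1+\beta)\sqrt{1-\beta^2}}{\beta^2}.
\ee
The last factor decreases with $\beta$, so $c_*$ increases with $V$. At a given concentration the
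critical bias $V_*$, defined by $c_*(V_*)=c$, is unique.

The number of states below a given energy, counted with the limiting DOS, is
${\cal N}=(\l/\pi)\,\Im\!\int Z'(\k)\,d\k/\k$. For $p<1$ the integral gives
\be\label{count}
{\cal N}=c+\frac{\l w}\pi\Big[2p'(1-p)-Y\arctan\frac{p'}p-Y\arctan\frac{p'}{1-p}\Big].
\ee
In the gap $p'=0$, so the detached band holds exactly $c$ states per cell and spin. Let the gates
fix the filling at ${\cal N}=c$, that is, at two electrons per impurity.

For $V>V_*$ the Fermi level lies in the gap, and the leading term of $\sigma$ vanishes. Writing
$p=1/3+x$, the band edges obey $2x^2-2x^3=8/27-Y$ and $E/w^2=1/27-x^2-2x^3$. Near the critical
point the gap is thus
\be\label{gap}
E_{\rm gap}\simeq\frac{16}{27\sqrt3}\,w^2E_0\,(1-c/c_*)^{3/2}\ \propto\ (V-V_*)^{3/2}.
\ee

For $V<V_*$ the bands have merged and $\sigma>0$. As $V\to V_*$, the Fermi point tends to $p=1/3$,
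$p'=0$. Expanding the condition ${\cal N}=c$ in $p'$ gives
\[
\frac2{1-p}=\frac Y3\big[p^{-3}+(1-p)^{-3}\big]+O(p'^2).
\]
At $Y=8/27$, $p'=0$ this equation has the simple root $p=1/3$. Together with
$2pp'^2=Y-2p(1-p)^2$, it implies $p-1/3=O(Y-8/27)$. Equation (\ref{param}) then yields
\be\label{crit}
\sigma\simeq\frac{24e^2}h\,\frac{g_0}w\,(c/c_*-1)\ \propto\ V_*-V .
\ee
The conductivity rises linearly from zero, on the large scale $g_0e^2/h$.

With equal concentrations $c_j$ on all four sublattices, the same boundary condition shows that
the lowest band is detached when
\[
c_j<\l\max_{w_4<\k<w_2}\ 2\k\Big/\sum_iw_i^2(\k-w_i)^{-2}.
\]

\section{Discussion and conclusions}\label{conc}

The two earlier criteria can now be compared. The overlap scale of Ref.~\cite{nils} is the actual
threshold for collective motion, up to logarithms. At the concentration $c_{cr}\sim\l^{4/3}$ of
Ref.~\cite{psl}, the conductivity is already of order $\l^{-2/3}e^2/h$. It is largest at the band
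center, where that work places localized states.

The difference arises because Ref.~\cite{psl} requires a well-defined quasimomentum. In a narrow
band the coherent dispersion is of order $y$, while the width due to random hopping is of order
$\sqrt y\gg y$. Quasimomentum is then lost, but each impurity is coupled to about $D\gg1$ others,
and this suffices for diffusion. The same large number makes the self-consistent T-matrix
approximation accurate.

The results are asymptotic in $U$, and the exponents in ${\cal E}$ are not optimized. For the
parameters of Ref.~\cite{psl}, namely $W=20t_z$, $|U|=10t_z$ and $V=2t_z$, the leading formulas
give $\xi_0/(w_2\Delta)\approx16$, $c_{M,2}\approx8\times10^{-5}$ and
$c_*\approx3.5\times10^{-4}$. Our error bound does not certify these numbers. At this strong
potential $c_{M,2}$ exceeds the estimate $1.8\times10^{-5}$ of that work, so the lower threshold
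found here is a statement about the power of $U$.

We have not taken the limit $\eta\to0$ at fixed $\l$. In that limit all states are expected to be
localized in two dimensions, over lengths exponentially large in $\sigma h/e^2$ \cite{aalr}. The
switching of Sec.~\ref{bias} is sharp on the scale $g_0e^2/h$ as $\l\to0$. It does not assert a
true mobility edge, and it does not exclude tail states in the gap \cite{mr}. The crossover at
$D\sim1$ remains open. Finally, the model omits electron interactions and skew interlayer hopping.
The latter lifts the degeneracy of the minima, and its effect on them must be small compared with
the binding energy.

In conclusion, weak impurities in biased bigraphene form a diffusive band once $c$ exceeds a
threshold of order $U^2$, and this exponent is sharp. One formula, Eq.~(\ref{main}), gives the
conductivity from just above this threshold through the merging with the conduction band. It also
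fixes the critical bias and the critical laws (\ref{gap}) and (\ref{crit}).

\appendix
\section{Estimates for the periodic lattice}\label{appA}

{\it Proof of Eq.~(\ref{RJ}).} Let $P$ be the projector on the lower conduction subband. It is
smooth in a fixed neighborhood of the contour $\xi=\xi_0$. There $\H_0$ has the eigenvalue
$\epsilon_\bk=q^2[1+O(\l q)]$ on the range of $P$, and $\epsilon_\bk$ is comparable to $q^2$. On
the other subbands, and everywhere outside the neighborhood, $|\H_0|\ge\l^{-2}/C$. As
$|q|\le C/\l$, the first two bounds follow. Further, $\|\hat J_\bk\|\le C/\l$ and
$\|P\hat J_\bk P\|=\l|\partial_{k_x}\epsilon_\bk|\le C|q|$. Each factor $R^{1/2}$ outside the range
of $P$ supplies a factor $C\l$, which proves the third bound.

{\it Kernel bounds.} If $B$ is periodic and $\|\hat B_\bk\|\lesssim\omega_\bk$, every row and
column $\phi$ of the matrix $\l^{-1}B$ satisfies
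\be\label{kern}
\|\phi\|_2^2\lesssim1/\l,\qquad\|\phi\|_4^4\lesssim1 .
\ee
The first bound is Parseval's identity. For the second, $\|\phi\|_4^2$ is, on each sublattice, the
$L^2$ norm of the convolution of the symbol with itself. It therefore suffices to treat the
positive majorant $\omega_\bk/\l$.

Outside the neighborhood this majorant is at most $C\l$ and contributes $O(\l)$ to the $\ell^2$
and $\ell^4$ norms. Inside, it is a superposition, of bounded total weight, of smooth measures on
curves of nonzero curvature. By stationary phase \cite{stein}, the Fourier coefficients $\phi_0$ of
this part are at most $C(1+|\bn|)^{-1/2}$. Splitting the sum at $|\bn|=1/\l$ gives
\[
\sum|\phi_0|^4\le C\ln(1/\l)+C\l\sum|\phi_0|^2\le C\ln(1/\l).
\]

{\it Proof of Eq.~(\ref{mj}).} Outside the neighborhood $\hat M_\bk=O(\l^2)$, which contributes
within the stated errors. Inside, compare $\hat M_\bk$ with the regular matrix
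\[
\tilde M=-\frac P{\tilde\k^2+q^2}+(1-P)G_0,\qquad
\tilde M^{-1}-\hat M_\bk^{-1}=\Big(\epsilon_\bk-q^2-\sum_jw_j\S_j\Big)P+\S .
\]
Since $P_{jj}=w_j+O(\l q)$, the $PP$ block of the last expression is $O(\l|q|+\l|q|^3)$. Its other
blocks are $O(1)$. The resolvent identity then gives
\[
\|\hat R^{-1/2}_\bk(\hat M_\bk-\tilde M)\hat R_\bk^{-1/2}\|\lesssim\l(1+|q|).
\]
Thus $\hat M_\bk=-P/(\tilde\k^2+q^2)+O(\l\omega_\bk^{1/2})$. The measure $\l^{-1}\int_\bk$ equals
$\pi^{-1}[1+O(\l q)]\,dq$, and integration gives $m_j$. The same calculation applies to $\S=0$ and
real $\z<0$.

Next, $S_M=\l^{-1}\int_\bk{\rm tr}\,(\Gamma\hat M\hat J\hat M^\dagger)^2$. The preceding bounds
give, up to an irrelevant sign,
\[
\hat M\hat J\hat M^\dagger=\frac{2\l q\,\partial_{k_x}\xi}{\Delta|\tilde\k^2+q^2|^2}\,P
+O(\l\omega_\bk^{1/2}),\qquad
{\rm tr}\,\Gamma P=-\Im\tilde\k^2+O(\sqrt y\,\l q).
\]
By threefold symmetry, $(\partial_{k_x}\xi)^2$ averages to $\hbar^2v^2[1+O(\l q)]/2$ on each
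contour. Hence
\[
S_M=\frac{2\l^2r_0^2}\pi\int q^2\Big(\Im\frac1{\tilde\k^2+q^2}\Big)^2dq+O(y\l).
\]
The formula $\int q^2dq/[(q^2+\k_1^2)(q^2+\k_2^2)]=\pi/(\k_1+\k_2)$, valid for
${\rm Re}\,\k_i>0$, evaluates the integral as $\pi\tilde\k''^2/(4\tilde\k'|\tilde\k|^2)$.

\section{Fluctuations of the Green function}\label{appB}

We prove Eq.~(\ref{fluct}) for any independent occupations with probabilities $c_\bp\le c$. This
covers $G'$, so the prime is dropped. The argument also applies with $\z$ replaced by $\z^*$, and
$\|G^\dagger f\|=\|Gf\|$.

Besides the Bernstein and Efron-Stein inequalities \cite{blm}, we use the matrix Chernoff bound
\cite{tropp} in the following form. Let independent positive semidefinite $d\times d$ matrices have
norms at most $a_1$, and let the mean of their sum have norm at most $a_2$. For
$x\ge2{\rm e}a_2$, the norm of the sum exceeds $x$ with probability at most $d\,2^{-x/a_1}$.

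{\it 1. Truncation.} Put the origin at $\bn$ and remove all impurities outside a disc of radius
$\l^{-m}$. By the resolvent identity, $Gf$ changes by at most
$\eta^{-1}\l^{m-1}\||{\bf r}|Gf\|$. The last norm is bounded by a fixed power of $1/\l$, because
$[G,X]=G[\H_0,X]G$. For large $m$ the change is negligible. The same holds for $G^+u=\theta G'u$
and for $\theta=1-\la u,G^+u\ra$. So it suffices to treat the truncated system. Sums over sites,
and $\ell^4$ norms, are now restricted to the disc, which has polynomially many sites.

{\it 2. Bounds for a typical configuration.} Let $s=C_1\ln^2(1/\l)$, $R_s=|is-\H_0|^{-1}$ and
$K=-R_s^{1/2}{\cal V}R_s^{1/2}$. Each impurity adds to $K$ a positive term of norm
$\la u_\bp,R_su_\bp\ra\le Cs^{-1/2}$, and $\|\E K\|\le y/s$. For large $C_1$, the Chernoff bound
gives $\|K\|\le1/4$ with overwhelming probability. On this event $\|K\|\le1/2$ even after any one
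impurity is added.

The operator $R_s^{1/2}(is-\H_0)R_s^{1/2}$ is unitary, and $R_s$ is comparable to $R$ up to a
factor $Cs$. A Neumann series in $K$ shows that $G(is)$ is regular. From
$G=G(is)+(is-\z)G(is)G$ we get, for every vector $f$,
\be\label{form}
\|R^{-1/2}Gf\|\lesssim\|R^{1/2}f\|+\|Gf\| .
\ee
Combining this with $\eta\|Gf\|^2\le|\la f,Gf\ra|\le\|R^{1/2}f\|\,\|R^{-1/2}Gf\|$ gives
\be\label{ward}
\|Gf\|\lesssim\eta^{-1}\|R^{1/2}f\|,\qquad|\la f,Gf\ra|\lesssim\eta^{-1}\|R^{1/2}f\|^2 .
\ee
Apply these bounds to $f=u_\bp$, with an impurity placed at $\bp$. This proves the last estimate in
Eq.~(\ref{fluct}), simultaneously for all sites of the disc.

{\it 3. Waves emitted by the impurities.} Let $\Phi=\l^{-1}G_0$ and
$\chi={\rm diag}(\chi_\bp)$. We claim that, with overwhelming probability,
\be\label{sparse}
\|\Phi\chi\|_{2\to4}^2\lesssim D^{1/3}.
\ee
The idea that a random support improves an $\ell^2\to\ell^p$ bound is in the spirit of
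Ref.~\cite{bourgain}. The proof uses Young's inequality: a matrix whose rows and columns have
$\ell^r$ norms at most $a$ maps $\ell^{p_1}$ to $\ell^{p_2}$ with norm at most $a$, where
$1+1/p_2=1/p_1+1/r$.

Write $\Phi=\Phi_1+\Phi_2$, where $\Phi_1$ keeps the entries of modulus above $c^{1/4}$. By
Eq.~(\ref{kern}), each row and column of $\Phi_1$ has $O(1/c)$ nonzero entries. So, with
overwhelming probability, each row of $\Phi_1\chi$ has $O(1)$ of them. For any vector $a$,
H\"older's inequality then gives
\[
\|\Phi_1\chi a\|_4^4\lesssim\sum_{\bp,\bp'}|\Phi_{\bp'\bp}|^4|a_\bp|^4\lesssim\|a\|_2^4 .
\]

To treat $\Phi_2$, we first bound it without $\chi$. H\"older's and Young's inequalities give
$\|\Phi_1\|_{2\to4}\lesssim c^{-1/2}$ and $\|\Phi_1\|\lesssim c^{-3/4}$. Equation (\ref{kern}),
applied to $G_0G_0^\dagger$ on the whole lattice, gives
$\|\Phi\|^2_{2\to8}=\|\Phi\Phi^\dagger\|_{8/7\to8}\lesssim\l^{-1}$. Interpolating with
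$\|\Phi\|^2\lesssim\l^{-2}$, we find $\|\Phi\|^2_{2\to4}\lesssim\l^{-4/3}$. Since $y\lesssim1$ and
$D\ge1$,
\be\label{mean}
c\|\Phi_2\|^2_{2\to4}\lesssim D^{1/3},\qquad c\|\Phi_2\|^2\lesssim\l^{-1}.
\ee

Now $\|\Phi_2\chi\|_{2\to4}^2=\|\Phi_2\chi\Phi_2^\dagger\|_{4/3\to4}$. The mean of
$\Phi_2\chi\Phi_2^\dagger$ is controlled by the first bound in Eq.~(\ref{mean}). Let $\Psi$ be the
deviation from this mean. Each entry of $\Psi$ is a sum of independent centered terms, bounded by
$c^{1/2}$, with total variance $O(c)$ by Eq.~(\ref{kern}). Bernstein's inequality gives
$\|\Psi\|_{1\to\infty}\lesssim c^{1/2}$.

Each impurity adds to $\Phi_2\chi\Phi_2^\dagger$ a positive term of norm $O(1/\l)$. The Chernoff
bound and Eq.~(\ref{mean}) thus give $\|\Psi\|_{2\to2}\lesssim1/\l$. Both bounds on $\Psi$ hold
with overwhelming probability. Riesz-Thorin interpolation yields
\[
\|\Psi\|_{4/3\to4}\lesssim(c^{1/2}/\l)^{1/2}=D^{1/4},
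\]
which proves Eq.~(\ref{sparse}).

{\it 4. The $\ell^4$ norm of $Gf$.} Let $f$ be a test vector. Then $\|R^{1/2}f\|\lesssim1$, and
$\|G_0f\|_4^4\lesssim\l^2$ by Eq.~(\ref{kern}). The identity $G=G_0+G_0{\cal V}G$ reads
\[
Gf=G_0f-\l^{1/2}\Phi\chi a,\qquad a_\bp=\chi_\bp\la u_\bp,Gf\ra .
\]
By Eq.~(\ref{form}), $\|a\|^2\le\|K\|\,\|R_s^{-1/2}Gf\|^2\lesssim1+\|Gf\|^2$. Using
Eq.~(\ref{sparse}) and $\l^2=c/D$, we obtain, with overwhelming probability,
\be\label{l4}
\|Gf\|_4^4\lesssim cD^{-1/3}\big(1+\|Gf\|^4\big).
\ee

{\it 5. Closing the bounds.} Write instead
\[
Gf=G_0f-G\sum_\bp\tilde a_\bp u_\bp,\qquad\tilde a_\bp=\chi_\bp\la u_\bp,G_0f\ra .
\]
Then $\E\|\tilde a\|^2\le y\|G_0f\|^2\lesssim y$, and
$\|R_s^{1/2}\sum\tilde a_\bp u_\bp\|^2\le\|K\|\,\|\tilde a\|^2$. Equation (\ref{ward}) gives
$\E\|Gf\|^2\lesssim1+y/\eta^2\lesssim1$.

Let $\Lambda=\max_i\E\|Gf_i\|^4$. The Efron-Stein inequality and Eq.~(\ref{rank}) give
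\[
\Var\la f_1,Gf_2\ra\le\sum_\bp c_\bp\,\E\Big[(1-\chi_\bp)|\theta_\bp|^2\,
|\la u_\bp,G^\dagger f_1\ra|^2\,|\la u_\bp,Gf_2\ra|^2\Big].
\]
By step 2, the Cauchy-Schwarz inequality and Eq.~(\ref{l4}), the right side is at most
\[
O\big(y^{-1}\cdot D\cdot cD^{-1/3}\big)(1+\Lambda)=O(yD^{-1/3})(1+\Lambda).
\]
Finally, $\|Gf\|^2=-\Im\la f,Gf\ra/\eta$. Taking $f_1=f_2$ in the variance bound, we get
\[
\Lambda\le\max_i\Big[\big(\E\|Gf_i\|^2\big)^2+\eta^{-2}\Var\la f_i,Gf_i\ra\Big]
\lesssim1+D^{-1/3}(1+\Lambda).
\]
The coefficient of $\Lambda$ on the right is below $1/2$, so $\Lambda\lesssim1$. This proves the
first two estimates in Eq.~(\ref{fluct}).

\begin{thebibliography}{99}
\bibitem{mccann} E. McCann, Phys. Rev. B {\bf 74}, 161403 (2006).
\bibitem{zhang} Y. Zhang {\it et al.}, Nature {\bf 459}, 820 (2009).
\bibitem{nils} J. Nilsson and A. H. Castro Neto, Phys. Rev. Lett. {\bf 98}, 126801 (2007).
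\bibitem{psl} Y. G. Pogorelov, M. C. Santos, and V. M. Loktev, arXiv:1410.1721.
\bibitem{ojeda} H. P. Ojeda Collado, G. Usaj, and C. A. Balseiro, arXiv:1503.03110.
\bibitem{skinner} B. Skinner, arXiv:1907.02069.
\bibitem{klauder} J. R. Klauder, Ann. Phys. (N.Y.) {\bf 14}, 43 (1961).
\bibitem{hutch} J. Hutchinson and J. Maciejko, arXiv:1808.00099.
\bibitem{shiba} H. Shiba, Prog. Theor. Phys. {\bf 40}, 435 (1968).
\bibitem{velicky} B. Velick\'y, Phys. Rev. {\bf 184}, 614 (1969).
\bibitem{galstyan} A. G. Galstyan and M. E. Raikh, arXiv:cond-mat/9712328.
\bibitem{bdh} A. Black, R. Drogin, and F. Hern\'andez, arXiv:2506.06468.
\bibitem{lif} I. M. Lifshitz, Sov. Phys. Usp. {\bf 7}, 549 (1965).
\bibitem{ct} J. M. Combes and L. Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{aalr} E. Abrahams, P. W. Anderson, D. C. Licciardello, and T. V. Ramakrishnan,
Phys. Rev. Lett. {\bf 42}, 673 (1979).
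\bibitem{mr} V. V. Mkhitaryan and M. E. Raikh, arXiv:0807.2445.
\bibitem{stein} E. M. Stein, {\it Harmonic Analysis} (Princeton University Press, 1993), Chap.~VIII.
\bibitem{blm} S. Boucheron, G. Lugosi, and P. Massart, {\it Concentration Inequalities}
(Oxford University Press, 2013), Chaps.~2 and 3.
\bibitem{tropp} J. A. Tropp, Found. Comput. Math. {\bf 12}, 389 (2012).
\bibitem{bourgain} J. Bourgain, Acta Math. {\bf 162}, 227 (1989).
\end{thebibliography}
\end{document}
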